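\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\foa}{\mathfrak{a}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\fon}{\mathfrak{n}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\foq}{\mathfrak{q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rhat}{\widehat{R^+}}
\newcommand{\epf}{\mathrm{epf}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\ord}{\operatorname{ord}}
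\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Parasolid closure in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a complete local domain of mixed characteristic the
parasolid closure of an ideal equals its full extended plus closure, and
equals its contraction from a sufficiently large perfectoid big
Cohen-Macaulay algebra. Solid closure, by contrast, is nontrivial in
$\ZZ_p[[x,y]]$. We also show that parasolid closure cannot be described by
arbitrary big Cohen-Macaulay algebras, in mixed characteristic or over a
field of characteristic zero.
\end{abstract}

\maketitle

%===========================================================
\section*{Introduction}

Hochster's solid closure \cite{hochster} extends tight closure to all
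Noetherian rings. Roberts \cite{roberts} found that it is too large over a
field of characteristic zero, where ideals of regular rings need not be
closed. Brenner \cite{brenner} replaced it by the parasolid closure
$I^\star$, whose definition uses only forcing algebras and the local
cohomology classes $1/y_1 \cdots y_d$ of systems of parameters. He proved
that this closure is persistent, that it is trivial in regular rings and
that it agrees with tight closure in complete local domains of positive
characteristic. He obtained colon-capturing, the Brian\c{c}on-Skoda theorem
and contraction from finite extensions for rings containing a field.

In mixed characteristic there are by now two other candidates for a tight
closure theory. One is the full extended plus closure $I^\epf$ of Heitmann
(\cite{heitmann}, \cite{heitmannma}), with its weak variant due to Jiang
\cite{jiang}. The other is contraction from perfectoid big Cohen-Macaulay
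algebras (\cite{andreweak}, \cite{maschwede}, \cite{bhatt}). Cai, Lee, Ma,
Schwede and Tucker \cite[Theorem F]{clmst} proved that these two agree for
ideals primary to the maximal ideal when the residue field is perfect.

Our main result, Theorem \ref{main}, identifies parasolid closure with both.
For every complete local domain $R$ of mixed characteristic there is a
perfectoid big Cohen-Macaulay $R^+$-algebra $B$ such that
$$ I^\star \, = \, I^\epf \, = \, IB \cap R \quad
\mbox{ for all ideals } I \subseteq R \, . $$
There is no hypothesis on the ideal or on the residue field. Thus the
properties which Brenner obtained over a field hold in mixed characteristic
too. Moreover the chains in his definition can be dropped there, and it
suffices to test on finite extensions of $R$. The inclusion
$IB \cap R \subseteq I^\star$ rests mostly on the known functoriality of big
Cohen-Macaulay algebras. The main point is the converse, which produces a
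big Cohen-Macaulay algebra from the mere nonvanishing of parameter classes.

Roberts' computation needs a field of characteristic zero, so one might hope
that solid closure is already correct in mixed characteristic. To our
knowledge this has remained open. We show that it is not correct: in
$\ZZ_p[[x,y]]$ the element $p^3x^3y^3$ lies in the solid closure of
$(p^4,x^4,y^4)$.

In a complete local domain of positive characteristic, $h \in I^\star$ holds
if and only if $h \in IB$ for some big Cohen-Macaulay algebra $B$
\cite[Theorem 11.1]{hochster}. It is natural to ask for this statement in
every characteristic, without the word perfectoid. We disprove it both in
mixed characteristic and in equal characteristic zero, by constructing big
Cohen-Macaulay algebras over three-dimensional quotient singularities which
kill the socle of the top local cohomology. In particular a rational
singularity need not be BCM-rational in the sense of
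\cite[Section 3]{maschwede}. We do not obtain a description of $I^\star$ in
equal characteristic zero.

Section \ref{bcmsec} fixes notation and lists the results we quote. Section
\ref{puritysec} contains the central argument, which passes from parameter
classes to colon ideals in $R^+$. Section \ref{universalsec} shows that
elements of $I^\epf$ have universally parasolid forcing algebras, and
section \ref{mainsec} proves the main theorem. The two counterexamples
occupy sections \ref{solidsec} and \ref{quotientsec}.

%===========================================================
\section{Paraclasses and big Cohen-Macaulay algebras}
\label{bcmsec}

We first recall the notions of \cite{brenner}. Let $(T,\fon)$ be a local
Noetherian ring with parameters $y_1, \ldots, y_m$. The class
$1/y_1 \cdots y_m \in H^m_\fon(T)$ is called a {\em paraclass}. It
{\em vanishes} in a $T$-algebra $D$ if
\begin{equation}
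\label{vanish}
(y_1 \cdots y_m)^r \in (y_1^{r+1}, \ldots, y_m^{r+1})D
\quad \mbox{ for some } r \in \NN \, ,
\end{equation}
and otherwise it {\em survives}. It survives if the $y_i$ form a regular
sequence on $D$, and it always survives in $T$ itself \cite{andredirect}.
The algebra $D$ is {\em parasolid} if all paraclasses survive in it. An
$R$-algebra $A$ is {\em universally parasolid} if $A \otimes_R T$ is
parasolid over $T$ for every local Noetherian $R$-algebra $T$.

The {\em forcing algebra} for $I=(f_1, \ldots, f_n)$ and $h \in R$ is
$$A=R[T_1, \ldots, T_n]/(f_1T_1+ \ldots +f_nT_n-h) \, .$$
It maps to an $R$-algebra $D$ exactly when $h \in ID$.

\begin{definition}
Let $R$ be a complete local domain. Then $h \in I^\star$ if there is a chain
$h_1, \ldots, h_s=h$ in $R$ such that for each $i$ the forcing algebra for
$I+(h_1, \ldots, h_{i-1})$ and $h_i$ is universally parasolid. In an
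arbitrary Noetherian ring one requires this in every
$\widehat{R_\fom}/\foq$, with $\fom$ maximal and $\foq$ minimal. A ring in
which all ideals are closed is called {\em pararegular}.
\end{definition}

From here until the end of section \ref{mainsec}, unless stated otherwise,
$(R,\fom,k)$ is a complete local domain of dimension $d$ and of mixed
characteristic $(0,p)$. We write $R^+$ for its absolute integral closure and
$\Rhat$ for the $p$-adic completion of $R^+$.

\begin{definition}[Heitmann]
We have $h \in I^\epf$ if there exists $0 \neq c \in R$ with
$c^{1/n}h \in (I,p^n)R^+$ for all $n \geq 1$.
\end{definition}

Big Cohen-Macaulay algebras are always understood to be balanced. A
{\em perfectoid big Cohen-Macaulay $R^+$-algebra} is an $R^+$-algebra which
is a perfectoid ring and is big Cohen-Macaulay over $R$. We use the
following results.

\begin{enumerate}
\item[(A)] If one system of parameters of a local ring is a regular sequence
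on an algebra, then the completion of this algebra with respect to the
maximal ideal is big Cohen-Macaulay \cite[Corollary 8.5.3]{brunsherzog}.

\item[(B)] Perfectoid rings are reduced. The class of perfectoid rings is
closed under products, $p$-completed localizations, $p$-completed tensor
products, and completion at finitely generated ideals containing $p$
(\cite[Section 2.1]{cesnavicius}, \cite[Proposition 2.2.1]{andreweak}).

\item[(C)] $\Rhat$ is a perfectoid big Cohen-Macaulay $R^+$-algebra
\cite{bhatt}.

\item[(D)] Any set of perfectoid big Cohen-Macaulay $R^+$-algebras maps,
over $R^+$, to a common one \cite[Theorem G]{maschwede}.

\item[(E)] For a prime ideal $\foq$ of $R$, every perfectoid big
Cohen-Macaulay $R^+$-algebra maps, over $R$, to a perfectoid big
Cohen-Macaulay $(R/\foq)^+$-algebra (\cite[Theorem A.5]{mstww}, see also
\cite{andreweak}).

\item[(F)] Let $B \to B'$ be a quasisyntomic cover of a perfectoid ring $B$.
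Then $B'$ maps to a perfectoid ring which is $p$-completely faithfully flat
over $B$ \cite[Proposition 7.11]{bhattscholze}.

\item[(G)] Let $\cQ$ be perfectoid and $g \in \cQ$. Let $C$ be a finite,
finitely presented $\cQ$-algebra with an action of a finite group $G$, such
that $C[1/g]$ is $G$-Galois over $\cQ[1/g]$. Then there is a universal
perfectoid $C$-algebra $\cS=C_\perfd$. Let $\foa$ be the kernel of the
surjection $\cQ \to (\cQ/g)_\perfd$. For every $N$, the map
$$ \cS/p^N \otimes_{\cQ/p^N} \cS/p^N \longrightarrow
\prod_{\sigma \in G} \cS/p^N, \qquad
a \otimes b \longmapsto (\sigma(a)b)_\sigma \, ,$$
has kernel and cokernel annihilated by $\foa$
\cite[Theorems 7.4 and 10.9]{bhattscholze}.
\end{enumerate}

The construction in the next lemma is due to Gabber \cite{gabber}.

\begin{lemma}
\label{gabberlemma}
Let $w$ be a real valuation which is nonnegative on $R^+$ and positive on
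$\fom$. Suppose that $c_j \in R^+$ satisfy $w(c_j) \to 0$ and
$c_jh \in (I+\fom^j)R^+$. Then $h \in IB$ for some perfectoid big
Cohen-Macaulay $R^+$-algebra $B$. This applies in particular to every
$h \in I^\epf$.
\end{lemma}

\proof
Let $\Pi=\prod_{j \geq 1} \Rhat$ and $c=(c_j)$. Let $e_n \in \Pi$ have entry
$0$ for $j<n$ and entry $1$ for $j \geq n$. Let $B_0$ be the localization of
$\Pi$ at $c$ and all the $e_n$. By (C), parameters of $R$ form a weakly
regular sequence on $\Pi$, and hence on $B_0$.

If $\fom B_0=B_0$, then $c^re_n \in \fom \Pi$ for some $r$ and $n$. Then
$c_j^r \in \fom \Rhat \cap R^+=\fom R^+$ for all $j \geq n$, which
contradicts $w(c_j) \to 0$. So by (A) and (B) the $\fom$-adic completion $B$
of $B_0$ is a perfectoid big Cohen-Macaulay $R^+$-algebra.

Write $ch=z'+z$ with $z' \in I\Pi$ and $z_j \in \fom^j \Rhat$ for all $j$.
Since $e_nz \in \fom^n \Pi$ for all $n$, the element $z$ is zero in $B$.
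Hence $h \in IB$. For the last statement take the $j$-th roots of the
multiplier in the definition of $I^\epf$.
\qed

\begin{lemma}
\label{localize}
Let $T$ be a complete local domain, let $B$ be a big Cohen-Macaulay
$T$-algebra and let $\foq$ be a prime ideal of $T$. Then $B_\foq$ is
parasolid over $T_\foq$.
\end{lemma}

\proof
Since the top local cohomology of $B$ is not zero, there is a $T$-linear map
$\varphi: B \to T$ with $\varphi(1) \neq 0$ \cite[Corollary 2.4]{hochster}.
If some $s \in T \setminus \foq$ belonged to $\foq B$, then
$s^n \varphi(1) \in \foq^n$ for all $n$, contradicting Krull's intersection
theorem. Thus $\foq B_\foq \neq B_\foq$. Choose parameters of $T_\foq$ which
are part of a system of parameters of $T$. They form a regular sequence on
$B_\foq$. By (A), $B_\foq$ maps to a big Cohen-Macaulay $T_\foq$-algebra.
\qed

%===========================================================
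\section{Paraclasses and almost purity}
\label{puritysec}

Choose a subring $P=C[[x_2, \ldots, x_d]] \subseteq R$ over which $R$ is
finite, where $C$ is a Cohen ring of $k$. Put $x_1=p$. Let $S \subseteq R^+$
be the normalization of $P$ in a finite Galois extension of its fraction
field which contains $R$, and let $G$ be the Galois group. Fix
$0 \neq g \in pP$ such that $S[1/g]$ is \'etale over $P[1/g]$.

Choose compatible $p$-power roots of the $x_i$ in $R^+$, and set
$$ P_e=P[x_1^{1/p^e}, \ldots, x_d^{1/p^e}] \, , \qquad
\theta_e= \frac{1}{x_1^{1/p^e} \cdots x_d^{1/p^e}} \, .$$
Let $k'$ be the perfect closure of $k$ and let $Q=W(k')[[x_2, \ldots, x_d]]$.
This is a faithfully flat $P$-algebra by means of a lifting $C \to W(k')$.
Each $Q_e=Q \otimes_P P_e$ is a complete regular local ring, and $\theta_e$
is the paraclass of a regular system of parameters. The $p$-adic completion
$\cQ$ of $Q_\infty=\bigcup_e Q_e$ is perfectoid.

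We apply (G) to $S \otimes_P \cQ$. This gives the $G$-equivariant perfectoid
ring $\cS=(S \otimes_P \cQ)_\perfd$ and the ideal $\foa \subseteq \cQ$. This
perfectoidization is also the basic object of \cite{clmst}.

The next lemma takes care of imperfect residue fields. If $k$ is perfect,
one can take $\tilde{B}=B$.

\begin{lemma}
\label{tilde}
Let $B$ be a $p$-torsion free perfectoid $R^+$-algebra. There is a
perfectoid $B$-algebra $\tilde{B}$, with $B/p^N \to \tilde{B}/p^N$
faithfully flat for all $N$, and a homomorphism $\cS \to \tilde{B}$ which
extends the given maps on $S$ and on all $P_e$. Furthermore
$g^{1/n} \in \foa \tilde{B}+p^N \tilde{B}$ for all $n$ and $N$.
\end{lemma}

\proof
The rings $P/p$ and $Q/p$ are regular. By Popescu's theorem their cotangent
complexes over $\mathbb{F}_p$ are flat modules, so the cotangent complex of
$P/p \to Q/p$ has Tor-amplitude in $[-1,0]$. Thus the $p$-completion of
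$B \otimes_P Q$ is a quasisyntomic cover of $B$, and (F) gives $\tilde{B}$
together with a $P$-algebra map $Q \to \tilde{B}$. Combined with the maps
from $P_e$ and $S$ this yields $S \otimes_P \cQ \to \tilde{B}$, which factors
through $\cS$.

The $p$-completion of $\tilde{B}/\foa \tilde{B}$ is a completed tensor
product of perfectoid rings, hence reduced by (B). As $g$ is zero in this
ring, so is $g^{1/n}$.
\qed

\begin{proposition}
\label{key}
Let $B$ be a $p$-torsion free perfectoid $R^+$-algebra and let $D$ be a
$B$-algebra in which all $\theta_e$ survive. Let finitely many ideals
$I_j \subseteq S$ and elements $h_j \in S$ be given with $h_j \in I_jD$. For
$\sigma \in G$ and $N \geq 1$ set
$$ J_{\sigma,N}=\{ c \in R^+ : \,
c \, \sigma(h_j) \in (\sigma(I_j),p^N)R^+ \mbox{ for all } j \} \, .$$
Then $g^{1/n} \in \sum_{\sigma \in G} J_{\sigma,N}$ for all $n$ and $N$.
\end{proposition}

\proof
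Let $\tilde{D}=D \otimes_B \tilde{B}$. For $\theta_e$, the ideal in
(\ref{vanish}) contains a power of $p$. Hence $\theta_e$ survives in
$\tilde{D}$ by faithful flatness. Since $\theta_e$ generates the socle of
the top local cohomology of $Q_e$, the ring $Q_e$ is a direct summand of
$\tilde{D}$ \cite[Corollary 2.6]{brenner}. Every finitely presented
$Q_\infty$-module is extended from some $Q_e$, so $Q_\infty \to \tilde{D}$
is pure.

Fix $N$ and put
$$ \Lambda=Q_\infty/p^N=\cQ/p^N \, , \qquad \Sigma=\cS/p^N \, , \qquad
D'=\tilde{D}/p^N \, .$$
We have homomorphisms $\Lambda \to \Sigma \to D'$, and their composition is
pure. Let $t=\sum_{\sigma \in G} \sigma$, a $\Lambda$-linear endomorphism of
$\Sigma$. Let $\gamma: \Sigma \otimes_\Lambda \Sigma \to \prod_G \Sigma$ be
the map in (G).

Take $\delta_1, \delta_2 \in \foa$ and put $\delta=\delta_1\delta_2$. There
is an element $\epsilon_1$ such that $\gamma(\epsilon_1)$ has entry
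$\delta_1$ at $\sigma=1$ and entry $0$ elsewhere. The kernel of $\gamma$
contains $(z \otimes 1-1 \otimes z)\epsilon_1$ for all $z \in \Sigma$, and it
contains $(t \otimes 1)(\epsilon_1)-\delta_1 \otimes 1$. Therefore
$\epsilon=\delta_2\epsilon_1$ satisfies
\begin{equation}
\label{idempotent}
(z \otimes 1)\epsilon=(1 \otimes z)\epsilon \quad (z \in \Sigma) \, , \qquad
(t \otimes 1)(\epsilon)=\delta \otimes 1 \, .
\end{equation}

Let $f_{jl}$ be generators of $I_j$. Consider the following system of
$\Lambda$-linear equations for unknowns $b, u_{jl} \in \Sigma$:
\begin{equation}
\label{system}
h_jb-\sum_l f_{jl}u_{jl}=0 \quad \mbox{for all } j \, , \qquad
t(b)=\delta \, .
\end{equation}
Write $h_j=\sum_l f_{jl} \tau_{jl}$ with $\tau_{jl} \in D'$. By
(\ref{idempotent}), the system has the solution $b=\epsilon$,
$u_{jl}=(1 \otimes \tau_{jl})\epsilon$ in $\Sigma \otimes_\Lambda D'$. Let
$M$ be the cokernel of the $\Lambda$-linear map given by the left hand sides
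of (\ref{system}). Then the class of $(0,\delta)$ in $M$ becomes zero in
$M \otimes_\Lambda D'$. By purity it is zero in $M$. So (\ref{system}) has a
solution in $\Sigma$.

We have thus written $\delta=\sum_\sigma \sigma(b)$, where
$\sigma(b)\sigma(h_j) \in \sigma(I_j)\Sigma$ for all $j$. Now apply Lemma
\ref{tilde} to $\Rhat$ and call the resulting ring $F$. We get a map
$\Sigma \to F/p^N$, and $F/p^N$ is faithfully flat over $R^+/p^N$. By
flatness the image of $\sigma(b)$ lies in $J_{\sigma,N}(F/p^N)$. Hence
$\foa^2F \subseteq \sum_\sigma J_{\sigma,N}F$. By the last statement of Lemma
\ref{tilde}, $g^{1/n}=(g^{1/2n})^2$ lies in $\sum_\sigma J_{\sigma,N}F$.
Faithful flatness gives the result.
\qed

%===========================================================
\section{Universally parasolid forcing algebras}
\label{universalsec}

Let $A$ be the forcing algebra for $I$ and $h$ over $R$. To show that $A$ is
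universally parasolid we have to consider all local $R$-algebras, including
those in which $p$ is a unit. We begin with the others.

\begin{lemma}
\label{functorial}
Let $h \in I^\epf$ and let $R \to T$ be any homomorphism to a complete local
domain of residue characteristic $p$. Then $h \in IB$ for some perfectoid
big Cohen-Macaulay $T^+$-algebra $B$.
\end{lemma}

\proof
Let $\fop$ be the preimage of the maximal ideal of $T$. By
\cite[Theorem 1.1]{afh} there is a factorization $R_\fop \to T' \to T$ in
which $T'$ is complete local and flat over $R_\fop$, and $T' \to T$ is
surjective. Let $T''$ be the quotient of $T'$ by a minimal prime contained
in the kernel of $T' \to T$. By flatness $R \to T''$ is injective. So $T''$
has mixed characteristic and $h \in (IT'')^\epf$. Apply Lemma
\ref{gabberlemma} to $T''$, and then (E) to $T'' \to T$.
\qed

\medskip
For algebras of finite type over a field, the analogue of the next lemma is
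\cite[Proposition 8.8]{brenner}.

\begin{lemma}
\label{finitetype}
Suppose that $A \otimes_R T$ is not parasolid over $T$ for some local
Noetherian $R$-algebra $T \supseteq \QQ$. Then the same is true for a local
domain which is essentially of finite type over $R$.
\end{lemma}

\proof
We may assume that $(T,\fon,K)$ is complete. Let $\fop$ be the preimage of
$\fon$ in $R$. We first enlarge the residue field of $R_\fop$ to $K$. Adjoin
variables for a transcendence basis, localize, and pass to an ind-\'etale
extension. This gives a filtered union $O$ of local rings $O_i$, essentially
smooth over $R_\fop$ and with maximal ideals $\fop O_i$, such that $O$ has
residue field $K$. By Hensel's lemma $R_\fop \to T$ extends to $O$. The ring
$O$ is Noetherian \cite[$0_{\rm III}$, 10.3.1.3]{ega}.

Each map $O_i \to \hat{O}$ is flat, and its closed fiber is a separable field
extension. Since $O_i$ is excellent, this map is regular \cite{andrem}. Every
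prime of $O$ is extended from some $O_i$, so the formal fibers of $O$ are
localizations of fibers of these maps. Hence $O$ is a G-ring.

Let $y_1, \ldots, y_m$ be parameters of $T$ whose paraclass vanishes in
$A \otimes_R T$. Relation (\ref{vanish}) is an identity of polynomials in
$T_1, \ldots, T_n$. So the $y_i$ and the coefficients in this identity form
a solution in $T$ of finitely many polynomial equations over $R$. Choose
$N \geq 2$ with $\fon^{N-1} \subseteq (y_1, \ldots, y_m)$.

We use approximation in the form of \cite[Tag 07XB]{stacks}. It provides a
local ring $(T',\fon')$ essentially of finite type over $O$, a solution of
the same equations in $T'$, an isomorphism $T'/\fon'^N \cong T/\fon^N$ which
matches the two solutions, and an isomorphism of the associated graded
rings. So $\dim T'=m$, and the new elements $y_i$ are parameters by
Nakayama's lemma.

For large $i$, the ring $T'$, the solution and generators of $\fon'$ are
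defined over $O_i$. We obtain a local ring $T''$, essentially of finite type
over $R$, which contains the solution and for which $T'' \to T'$ is flat
with zero-dimensional closed fiber. The $y_i$ are then parameters of $T''$,
and their paraclass vanishes in $A \otimes_R T''$. Finally we divide by a
minimal prime of maximal dimension.
\qed

\begin{proposition}
\label{epfuniversal}
If $h \in I^\epf$, then $A$ is universally parasolid.
\end{proposition}

\proof
Suppose that a paraclass of a local Noetherian $R$-algebra $T$ vanishes in
$A \otimes_R T$. We may assume that $T$ is a complete domain. If its residue
characteristic is $p$, then $A \otimes_R T$ maps to a big Cohen-Macaulay
$T$-algebra by Lemma \ref{functorial}, which is a contradiction.

Otherwise $T \supseteq \QQ$. By Lemma \ref{finitetype} we may replace $T$ by
the local ring $\cO_{Z,z}$ of a point on an integral projective $R$-scheme
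$Z$. By properness $z$ specializes to a point $z_0$ lying over $\fom$. In
the completion of $\cO_{Z,z_0}$, choose a prime $\foq$ which is minimal over
the extension of the prime corresponding to $z$. It has height $\dim T$.
Divide by a minimal prime contained in $\foq$ in such a way that this height
is preserved. We get a complete local domain $T'$ of residue characteristic
$p$ and a map $T \to T'_\foq$ which takes systems of parameters to systems of
parameters. By Lemma \ref{functorial}, $A$ maps to a big Cohen-Macaulay
$T'$-algebra $B$. A paraclass of $T'_\foq$ then vanishes in $B_\foq$,
contradicting Lemma \ref{localize}.
\qed

%===========================================================
\section{Parasolid closure and extended plus closure}
\label{mainsec}

\begin{theorem}
\label{main}
Let $R$ be a complete local domain of mixed characteristic $(0,p)$. Let
$0 \neq g \in R$ be chosen as in section \ref{puritysec}. Let
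$I \subseteq R$ be an ideal, let $h \in R$, and let $A$ be their forcing
algebra. Then the following are equivalent.
\begin{enumerate}
\item $h \in I^\star$.
\item $A$ is universally parasolid.
\item $A \otimes_R R'$ is parasolid over $R'$ for every finite extension
domain $R'$ of $R$.
\item $h \in IB$ for some perfectoid big Cohen-Macaulay $R^+$-algebra $B$.
\item $g^{1/n}h \in (I,p^N)R^+$ for all $n$ and $N$.
\item $h \in I^\epf$.
\end{enumerate}
There is a single algebra $B$ as in {\rm (iv)} with $I^\star=IB \cap R$ for
all ideals $I$.
\end{theorem}

\proof
The implications (ii) $\Rightarrow$ (iii), (v) $\Rightarrow$ (vi) and
(ii) $\Rightarrow$ (i) hold by definition, and (vi) $\Rightarrow$ (ii) is
Proposition \ref{epfuniversal}. We extend each $\sigma \in G$ to a
$P$-automorphism of $R^+=P^+$.

(iii) $\Rightarrow$ (iv). The class $\theta_e$ is a paraclass of every
finite extension domain of $R$ which contains $P_e$. So it survives in
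$A \otimes_R R^+$. It also survives in $D=A \otimes_R \Rhat$, because
(\ref{vanish}) can be tested modulo a power of $p$. Apply Proposition
\ref{key} to $D$ and the single pair $(IS,h)$.

Let $v$ be an extension to $R^+$ of the order valuation of $P$. Since
$g^{1/N} \in \sum_\sigma J_{\sigma,N}$, for each $N$ some $J_{\sigma,N}$
contains an element of value at most $v(g)/N$. One $\sigma$ occurs for
infinitely many $N$, and $J_{\sigma,N}=\sigma(J_{1,N})$. So for
$w=v \circ \sigma$ there are $c_j \in R^+$ with $w(c_j) \to 0$ and
$c_jh \in (I,p^j)R^+$. Lemma \ref{gabberlemma} gives (iv).

(iv) $\Rightarrow$ (v). Let $B_\sigma$ be $B$ with its $R^+$-structure
twisted by $\sigma^{-1}$. This is a perfectoid big Cohen-Macaulay
$P^+$-algebra, and $\sigma(h) \in \sigma(IS)B_\sigma$. By (D), applied to
$P$, all $B_\sigma$ map to a common such algebra $B'$. The sequence
$x_1, \ldots, x_d$ is regular on $B'$. Hence so is the sequence of its
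$p^e$-th roots, and $\theta_e$ survives in $B'$.

Apply Proposition \ref{key} to $D=B'$ and the family
$(\sigma(IS),\sigma(h))_{\sigma \in G}$. This family is stable under $G$, so
all the ideals $J_{\sigma,N}$ equal $J_{1,N}$. Hence $g^{1/n} \in J_{1,N}$,
which gives (v).

So far (ii) to (vi) are equivalent. Applying (D) to one algebra for each
pair $(I,h)$ satisfying (iv), we find one $B$ which works for all these
pairs. If $h_1, \ldots, h_s=h$ is a chain as in the definition of $I^\star$,
then $h_i \in (I,h_1, \ldots, h_{i-1})B$ for each $i$, and so $h \in IB$.
This proves (i) $\Rightarrow$ (iv) and the last statement.
\qed

\medskip
In mixed characteristic, the equivalence of (i), (ii) and (iii) answers the
question in \cite[Remark 3.7]{brenner} about the need for chains and for
arbitrary test rings. We can also remove the base field from the remaining
properties of parasolid closure.

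\begin{corollary}
Let $R$ be any Noetherian ring and let $I$ be an ideal generated by $n$
elements.
\begin{enumerate}
\item $IR' \cap R \subseteq I^\star$ for every finite extension
$R \subseteq R'$.
\item $\overline{I^{n+w}} \subseteq (I^{w+1})^\star$ for all $w \geq 0$.
\item If $R$ is a complete local domain with parameters $y_1, \ldots, y_d$,
then $(y_1, \ldots, y_i):y_{i+1} \subseteq (y_1, \ldots, y_i)^\star$ for
$i<d$.
\item A pararegular complete local domain is normal and Cohen-Macaulay.
\end{enumerate}
\end{corollary}

\proof
In (i) and (ii) we may pass to a complete local domain. In (i) we then
replace the base change of $R'$ by its quotient by a prime lying over zero.
For rings containing a field, (i) to (iii) are in
\cite[Lemma 3.8, Proposition 8.6, Section 9]{brenner}. In mixed
characteristic (i) and (iii) follow from Theorem \ref{main}(iv). Statement
(ii) holds for $I^\epf$ by \cite[Theorem 4.2]{heitmann}, hence for
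$I^\star$. Finally (iv) follows from (iii) and from (i) for principal
ideals.
\qed

\begin{corollary}
Let $R$ be a complete local domain of mixed characteristic. Then
$I^\epf=\bigcap_j (I+\fom^j)^\epf$ for every ideal $I$. If $R \to T$ is any
homomorphism to a complete local domain of mixed characteristic, then
$I^\epf T \subseteq (IT)^\epf$.
\end{corollary}

\proof
If $h$ lies in the intersection, then $g^{1/j}h \in (I+\fom^j)R^+$ for all
$j$ by Theorem \ref{main}(v). Lemma \ref{gabberlemma} and the theorem give
$h \in I^\epf$. The second statement follows from Lemma \ref{functorial} and
the theorem for $T$.
\qed

\medskip
In particular $I^\epf$ agrees with Jiang's weak closure
$\bigcap_N (I,p^N)^\epf$.

%===========================================================
\section{Solid closure in regular rings}
\label{solidsec}

Over a complete local domain $R$, an element $h$ lies in the solid closure
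of $I$ if their forcing algebra admits a nonzero $R$-linear map to $R$. The
example below is modelled on that of Roberts \cite{roberts}. To make it work
over $\ZZ_p$ we need to control denominators.

\begin{lemma}
\label{numbers}
There are rational numbers $c_\nu$, $\nu \in \NN^3$, with $c_0=1$ and with
the following properties, where $k=\nu_1+\nu_2+\nu_3$.
\begin{enumerate}
\item $c_\nu=c_{\nu+e_1}+c_{\nu+e_2}+c_{\nu+e_3}$.
\item If $c_\nu \neq 0$, then $k-\nu_i \geq (k-1)/3$ for $i=1,2,3$.
\item $c_\nu \cdot k!/(\nu_1! \, \nu_2! \, \nu_3!)$ is an integer.
\end{enumerate}
\end{lemma}

\proof
Put $m_k=\lfloor (k+1)/3 \rfloor$. We construct forms $a_k \in \ZZ[u,v]$ of
degree $k$ such that $(uv)^{m_k}$ divides $a_k$ and $(u-v)^{m_k}$ divides
$$ b_k=\sum_{j=0}^k \binom{k}{j}(-u)^{k-j}a_j \, .$$
Take $a_0=1$ and $a_1=0$. For $k \geq 2$ let $m=m_k$ and write
$b_k=a_k+\ell$, where the form $\ell$ is already known. Since $v$ is a unit
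in $\ZZ[v]/(v-1)^m$, there is $q \in \ZZ[v]$ of degree less than $m$ with
$v^mq \equiv -\ell(1,v)$ modulo $(v-1)^m$. Let $a_k$ be the homogenization
of $v^mq$ in degree $k$. It is divisible by $u^m$ because $2m-1 \leq k-m$.

Now substitute $u=s_1-s_3$ and $v=s_2-s_3$, and define the $c_\nu$ by
$$ \sum_\nu c_\nu \frac{s^\nu}{\nu!} \, = \,
e^{s_3} \sum_k \frac{a_k}{k!} \, = \, e^{s_1} \sum_k \frac{b_k}{k!} \, .$$
The operator $\partial_1+\partial_2+\partial_3$ annihilates $u$ and $v$, so
it fixes this series. This is (i). The part of degree $k$, multiplied by
$k!$, is
$$ \sum_j \binom{k}{j}s_3^{k-j}a_j \, = \, \sum_j \binom{k}{j}s_1^{k-j}b_j
\, \in \, \ZZ[s_1,s_2,s_3] \, ,$$
which gives (iii). We have $m_j+k-j \geq m_k$. So the first expression lies
in $(s_1,s_3)^{m_k}$ and in $(s_2,s_3)^{m_k}$, and the second lies in
$(s_1,s_2)^{m_k}$. As $m_k \geq (k-1)/3$, this gives (ii).
\qed

\begin{theorem}
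\label{solid}
In $R=\ZZ_p[[x,y]]$ the element $p^3x^3y^3$ belongs to the solid closure of
$(p^4,x^4,y^4)$. Every regular local ring of mixed characteristic and of
dimension at least three contains an ideal which is not solidly closed.
\end{theorem}

\proof
Put $n_i(\nu)=4(k-\nu_i)-k$, where $k=\nu_1+\nu_2+\nu_3$. For an integer $a$
set
$$ \varphi(T^\nu)=p^a \, xy \, c_\nu \,
x^{n_1(\nu)}y^{n_2(\nu)}p^{n_3(\nu)} \, .$$
If $c_\nu \neq 0$, then $n_i(\nu) \geq (k-4)/3$ by Lemma \ref{numbers}(ii),
and in particular $n_i(\nu) \geq -1$. The power of $p$ dividing a binomial
coefficient $\binom{k}{j}$ is at most $k$ for $k \geq 1$. So by (iii) the
$p$-adic value of $c_\nu$ is at least $-2\log_p k$. Since $(k-4)/3-2\log_p k$
is bounded below, all $\varphi(T^\nu)$ lie in $R$ when $a$ is large.

Replacing $\nu$ by $\nu+e_i$ lowers $n_i$ by $1$ and raises the other two
exponents by $3$. Therefore (i) says that the $R$-linear map
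$\varphi: R[T_1,T_2,T_3] \to R$ annihilates all multiples of
$$x^4T_1+y^4T_2+p^4T_3-p^3x^3y^3 \, .$$
It is thus defined on the forcing algebra, and $\varphi(1)=p^axy \neq 0$.

In a general regular local ring choose $x,y$ such that $p,x,y$ is a regular
sequence. Then $p^3x^3y^3 \notin (p^4,x^4,y^4)$. The ring $\ZZ_p[[x,y]]$ maps
to the completion, and solid closure is persistent
\cite[Theorem 5.6]{hochster}.
\qed

%===========================================================
\section{Big Cohen-Macaulay algebras over quotient singularities}
\label{quotientsec}

We now show that arbitrary big Cohen-Macaulay algebras give too large a
closure. Let $(S,\fon,k)$ be a complete regular local domain of dimension
three and of characteristic zero, with order valuation $\ord$. Let $G$ be a
finite group of automorphisms of $S$ whose order is a unit in $S$. We assume
that $G$ acts trivially on $k$ and with determinant one on $\fon/\fon^2$, and
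that there is an integer $w \geq 3$ with
\begin{equation}
\label{hypothesis}
(\fon/\fon^w)^G=0 \qquad \mbox{and} \qquad
\ord(n!) \leq (w-3)n \quad \mbox{for all } n \geq 1 \, .
\end{equation}
Let $(R,\fom)$ be the ring of invariants. A generator $\eta$ of the socle of
$H^3_\fon(S)$ is invariant, so it is a nonzero element of
$H^3_\fom(R)=H^3_\fon(S)^G$.

\begin{example}
\label{examples}
(i) Let $S=\mathbb{C}[[X,Y,Z]]$, let $G$ be the group of third roots of
unity acting by scalars, and let $w=3$. Then $R$ is the completed third
Veronese ring.

(ii) Let $p \geq 5$ and
$S=W(\overline{\mathbb{F}}_p)[[X,Y,Z]]/(p-X^4-Y^4-Z^4)$. Let $G$ be the group
of monomial matrices of determinant one whose nonzero entries are fourth
roots of unity. It has order $96$. In degrees $1$ to $3$, the only monomial
invariant under the diagonal subgroup is $XYZ$, and
$(X,Y,Z) \mapsto (Y,X,-Z)$ changes its sign. Also
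$\ord(n!) \leq 4n/(p-1) \leq n$. So (\ref{hypothesis}) holds with $w=4$.
\end{example}

Let $Y$ be the blowing up of $\fon$, with exceptional divisor
$E \cong \mathbb{P}^2_k$, and let $U=Y \setminus E$. The cohomology of line
bundles on $\mathbb{P}^2$ gives
\begin{equation}
\label{lines}
H^0_E(\cO(jE))=H^2_E(\cO(jE))=0 \, , \qquad
H^1_E(\cO(jE))=
\begin{cases} 0 & j \geq 0 \, , \\ S/\fon^{-j} & j<0 \, . \end{cases}
\end{equation}
It also shows that $H^2(Y,\cO(jE))=0$ for $j \leq 2$, and that
$H^2(Y,\cO(3E))$ maps isomorphically onto $k\eta$ inside
$H^2(U,\cO)=H^3_E(\cO)=H^3_\fon(S)$.

Choose $x_1,x_2,x_3 \in R$ of the same order $K \geq 2w$ whose initial forms
have no common zero on $E$. They are obtained by averaging lifts of suitable
invariant forms. The sets $Y_i$ on which $x_i$ generates $\cO(-KE)$ form a
$G$-stable affine cover of $Y$.

\begin{lemma}
\label{firstalgebra}
There is a $G$-equivariant quasicoherent $\cO_Y$-algebra $\cA$, locally free
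as a module, such that $H^i_E(\cA)^G=0$ for $i \leq 2$ and such that $\eta$
maps to zero in $H^2(U,\cA)$.
\end{lemma}

\proof
Put $V=\cO((K-w)E)^3$, $L=\cO(-wE)$ and $M=\cO((3-w)E) \subseteq \cO$. The
$x_i$ define an exact sequence of equivariant vector bundles
$$0 \to N \to V \to L \to 0 \, .$$
We have $\Ext^2(L,M)=H^2(Y,\cO(3E))=k\eta$ and $\Ext^2(V,M)=0$. So $\eta$
lifts to $\Ext^1(N,M)$. By averaging, we can represent a lift by an
invariant \v{C}ech cocycle $\xi_{ij}: N \to M$ on the cover $(Y_i)$.

For a vector bundle $W$ on $Y$, let $W^{(n)}$ be the sheaf of rational
sections of $\Sym^n W$ which are regular on $U$ and which lie in the $n$-th
divided power of $W$ at the generic point of $E$. In a local basis $z$ of
$W$,
$$ W^{(n)}=\bigoplus_{|\alpha|=n} \cO(\ord(\alpha!)E) \, z^\alpha \, .$$
If $S \supseteq \QQ$, this is just $\Sym^n W$. The sum $\bigoplus_n W^{(n)}$
is a sheaf of rings.

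The values of $\xi_{ij}$ have order at least $w-3$ along $E$. By
(\ref{hypothesis}) their divided powers are regular at the generic point of
$E$. Hence the substitutions $z \mapsto z+\xi_{ij}(z)$, $z \in N$, preserve
$\bigoplus_n N^{(n)}$. We use them to glue copies of this algebra on the
$Y_i$, and we call the result $\cA$. It is filtered by degree with quotients
$N^{(n)}$. Its part $\cA_1$ of degree at most one is the extension
$0 \to \cO \to \cA_1 \to N \to 0$ given by $\xi$.

We claim that $H^i_E(N^{(n)})=0$ for $i \leq 2$ and $n \geq 2$. The map
$V \to L$ extends to a derivation
$$\partial: V^{(n)} \to V^{(n-1)} \otimes L \, .$$
In a local basis $z_1,z_2,z_3$ of $V$ with $z_1,z_2 \in N$, it is
$\partial/\partial z_3$. So its kernel is $N^{(n)}$. Its cokernel is locally
a direct sum of cokernels of maps between line bundles which are
isomorphisms at the generic point of $E$. As $Y$ is regular, this cokernel
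has no sections supported on $E$.

Both $V^{(n)}$ and $V^{(n-1)} \otimes L$ are direct sums of line bundles
$\cO(jE)$ with $j \geq 0$, because $(n-1)(K-w)-w \geq 0$. By (\ref{lines})
their groups $H^i_E$ vanish for $i \leq 2$. It follows that $H^0_E$ and
$H^1_E$ of the image of $\partial$ vanish, and the claim follows.

Consequently $H^i_E(\cA)=H^i_E(\cA_1)$ for $i \leq 2$. By (\ref{lines}) we
have $H^i_E(N)=0$ for $i \leq 1$ and $H^2_E(N)=H^1_E(L)=S/\fon^w$. By the
choice of $\xi$, the connecting map $H^2_E(N) \to H^3_E(\cO)$ sends $1$ to
$\pm \eta$. So $\eta$ vanishes in $H^3_E(\cA_1)=H^2(U,\cA_1)$. Moreover
$H^i_E(\cA_1)=0$ for $i \leq 1$ and $H^2_E(\cA_1)=\fon/\fon^w$. This module
has no nonzero invariants by (\ref{hypothesis}).
\qed

\medskip
The remaining step is a geometric form of Hochster's algebra modifications.

\begin{theorem}
\label{quotient}
Under the assumptions above there is a big Cohen-Macaulay $R$-algebra $B$
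such that $\eta$ maps to zero in $H^3_\fom(B)$.
\end{theorem}

\proof
Let $\cA$ be as in the lemma. Represent a class in $H^1(Y,\cA)^G$ by an
invariant cocycle $(a_{ij})$. Glue the algebras $\cA|_{Y_i}[t_i]$ by
$t_i-t_j=a_{ij}$, and let $G$ fix the $t_i$. The class vanishes in the
resulting algebra $\cA'$. The filtration of $\cA'$ by degree has all its
quotients equivariantly isomorphic to $\cA$. Taking invariants is exact and
local cohomology commutes with filtered colimits, so again $H^i_E(\cA')^G=0$
for $i \leq 2$.

Repeating this transfinitely, we obtain an equivariant $\cA$-algebra $\cB$
with $H^1(Y,\cB)^G=0$ and $H^i_E(\cB)^G=0$ for $i \leq 2$. On each $Y_i$ it
is a polynomial algebra over $\cA$. The long exact sequence with supports
shows that $H^1(U,\cB)^G=0$ and that
$$ B:=H^0(Y,\cB)^G=H^0(U,\cB)^G \, .$$
The \v{C}ech complex of $B$ for $x_1,x_2,x_3$ is the invariant part of the
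augmented \v{C}ech complex of $\cB|_U$. Hence $H^i_\fom(B)=0$ for $i \leq 2$,
and $H^3_\fom(B)=H^2(U,\cB)^G$. In particular $\eta$ vanishes in
$H^3_\fom(B)$.

The ring $B$ maps to the stalk of $\cB$ at the generic point of $E$. This
stalk is a nonzero free module over a valuation ring dominating $R$, so
$\fom B \neq B$.

Let $y_1,y_2,y_3$ be parameters of $R$. Each $B_{x_i}$ is an $R$-direct
summand of a flat $S$-module, so the $y_j$ form a weakly regular sequence on
it. Suppose that $j \leq 2$ and that $y_1, \ldots, y_j$ is regular on $B$.
Then the kernel of $y_{j+1}$ on $B/(y_1, \ldots, y_j)B$ is supported at
$\fom$. On the other hand $H^0_\fom(B/(y_1, \ldots, y_j)B)=0$, because
$H^i_\fom(B)=0$ for $i \leq 2$. So this kernel is zero. By induction $B$ is
big Cohen-Macaulay.
\qed

\begin{corollary}
In equal characteristic zero, and in mixed characteristic $(0,p)$ for every
$p \geq 5$, there is a three-dimensional complete local domain $R$, a direct
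summand of a regular ring, with a parameter ideal $I$ and a big
Cohen-Macaulay algebra $B$ such that
$$ I^\star=I \neq IB \cap R \, .$$
There is a forcing algebra over $R$ which is parasolid but not universally
parasolid. In the mixed characteristic case, $B$ does not map to any
perfectoid big Cohen-Macaulay $R^+$-algebra.
\end{corollary}

\proof
Take the rings of Example \ref{examples}. They are pararegular by
\cite[Corollary 4.3]{brenner}. Write $\eta=h/(x_1x_2x_3)^t$ with $h \in R$,
and put $I=(x_1^t,x_2^t,x_3^t)$. Then $h \notin I$ since $\eta \neq 0$. Also
$h \in IB$, since $\eta$ vanishes in $B$ and the $x_i$ are regular on $B$.
The forcing algebra for $I$ and $h$ maps to $B$, so it is parasolid. It is
not universally parasolid, as $h \notin I^\star$. The last statement follows
from Theorem \ref{main}.
\qed

\begin{remark}
Thus the word perfectoid cannot be simply dropped in favor of arbitrary big
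Cohen-Macaulay $R$-algebras in Theorem \ref{main}(iv), and the finite
extensions in (iii) cannot be omitted. Example \ref{examples}(i) is a
rational singularity for which $H^3_\fom(R) \to H^3_\fom(B)$ is not
injective, so it is not BCM-rational. In equal characteristic zero we do not
know whether the chains in the definition of $I^\star$ are needed, nor
whether every log terminal singularity is pararegular.
\end{remark}

%===========================================================
\end{document}
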